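\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\vz}{{\bf z}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\VE}{\varepsilon}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[MMCF of entire continuous radial graphs]
{Modified mean curvature flow of entire continuous radial graphs in hyperbolic space: existence, convergence and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

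\begin{abstract}
The modified mean curvature flow (MMCF)
$$\frac{\partial \mathbf{F}}{\partial t}=(H-\sigma)\vnu$$
of Lin and Xiao is a parabolic approach to the \textit{Asymptotic Plateau Problem} in $\HH$. Allmann, Lin and Zhu proved its long time existence for entire locally Lipschitz radial graphs when $|\sigma|<n$, and asked how degenerate the asymptotic boundary may be if the flow is to converge. In this paper we prove long time existence for every entire \textit{continuous} radial graph and every $\sigma\in\R$. For bounded radial height and $|\sigma|<n$, we characterize the asymptotic boundaries for which all flows converge. They include all star-shaped $C^1$ hypersurfaces and, when $n=2$, all star-shaped Jordan curves, even those containing radial segments. The flow is unique if the initial radial height is continuous up to the boundary. In contrast, for every $n\ge2$ and every $\sigma$, including $\sigma=0$, we construct a smooth graph of bounded radial height from which two different entire graphical flows start.
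\end{abstract}

\maketitle

\section{Introduction}

Ecker and Huisken \cite{EH91} discovered that an entire locally Lipschitz graph in $\R^{n+1}$ can be evolved by mean curvature flow (MCF) for all time, however fast it grows. Uniqueness in this generality is delicate. Daskalopoulos and S\'aez \cite{DS21} proved it in several cases, among them curves, rotationally symmetric graphs and convex graphs. In hyperbolic space $\HH$ the natural counterparts of entire graphs are the radial graphs, whose MCF was studied by Unterberger \cite{U03}.

The corresponding stationary problem is to find a complete hypersurface of constant mean curvature $\sigma\in(-n,n)$ with given asymptotic boundary, see \cite{A82}, \cite{HL87} and \cite{T96}. When the boundary is a continuous radial graph, this problem has a unique solution by Guan and Spruck \cite{GS00}, see also \cite{DS09}. Lin and Xiao \cite{LX12} introduced the modified mean curvature flow (MMCF)
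\begin{equation}\label{MMCF0}
\frac{\partial}{\partial t}\mathbf{F}=(H-\sigma)\vnu_H
\end{equation}
in order to deform a given hypersurface into this solution. Here $\vnu_H$ is the outward unit normal and $H$ is the sum of the hyperbolic principal curvatures.

We use the half-space model and write its points as $x=e^s\vz$, with $\vz$ in the open upper hemisphere $\Sp$. If $y=z_{n+1}$ and $\gamma$ is the round metric, the hyperbolic metric is $y^{-2}(\gamma+ds^2)$. The entire radial graphs $\Sigma_t=\{e^{v(\vz,t)}\vz:\vz\in\Sp\}$ move by \eqref{MMCF0}, up to tangential motion, exactly when the radial height $v$ satisfies
\begin{equation}\label{MMCF1}
\frac{\partial v}{\partial t}=yw(H-\sigma)
=y^2\Big(\gamma^{ij}-\frac{v^iv^j}{w^2}\Big)v_{ij}-ny\,\gamma(\nabla^Sy,\nabla^Sv)-\sigma yw\,,
\end{equation}
where derivatives are taken with respect to $\gamma$ and $w=(1+|\nabla^Sv|^2)^{1/2}$. A \textit{solution} with initial value $v_0$ is a function
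$$v\in C^\infty(\Sp\times(0,\infty))\cap C^0(\Sp\times[0,\infty))$$
which satisfies \eqref{MMCF1} and $v(\cdot,0)=v_0$. We impose nothing at infinity. Each $\Sigma_t$ is properly embedded, hence complete. For $\xi\in\partial\Sp$ put
$$\phi^-(\xi)=\liminf_{\vz\to\xi}v_0(\vz)\,,\qquad\phi^+(\xi)=\limsup_{\vz\to\xi}v_0(\vz)\,.$$
The asymptotic boundary $\partial_\infty\Sigma_0$ is the set of limit points of $\Sigma_0$ in $\R^n\cup\{\infty\}$. It avoids $0$ and $\infty$ if and only if $v_0$ is bounded, and in that case it equals
\begin{equation}\label{Gamma}
\Gamma=\{e^s\xi:\ \xi\in\partial\Sp,\ \phi^-(\xi)\le s\le\phi^+(\xi)\}\,.
\end{equation}

Let us recall what is known. For $C^{1,1}$ data with a global Lipschitz bound and the \textit{uniform local ball condition}, Lin and Xiao \cite{LX12} proved existence, uniqueness and convergence along a sequence of times, with full convergence if $H\ge\sigma$ initially. They also extended their results by approximation to continuous boundary values \cite[Section 9]{LX12}. Allmann, Lin and Zhu \cite[Theorem 1.1]{ALZ} proved long time existence for all locally Lipschitz $v_0$ when $|\sigma|<n$. They observed that a horosphere does not converge, and they expected that some weaker condition, allowing the asymptotic boundary to degenerate, should still give convergence \cite[Remark 1.2]{ALZ}. Recently de Oliveira, de Lira and Soares \cite{OLS} extended the existence theorem to locally Lipschitz Killing graphs in warped products, under an upper bound on $\sigma$. For $\sigma=0$ and smooth initial data that are continuous up to infinity, Fernandes, de Lira and Soares \cite{FLS} obtained flows which keep their asymptotic boundary. Lam and Lin \cite{LL} proved convergence of the MMCF of closed graphs in Fuchsian manifolds.

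Our first result removes the Lipschitz hypothesis from the theorem of \cite{ALZ}, and controls every solution at infinity.

\begin{theorem}\label{thmA}
Let $\sigma\in\R$ and $v_0\in C^0(\Sp)$.
\begin{itemize}
\item[(i)] There is a solution with initial value $v_0$. If $v_0$ is locally Lipschitz, there is one in $C^{0+1,0+1/2}_{\rm loc}(\Sp\times[0,\infty))$, that is, locally Lipschitz in $\vz$ and locally $\frac12$-H\"older in $t$.
\item[(ii)] Every solution satisfies, for all $\xi\in\partial\Sp$ and $0<T<\infty$,
$$\phi^-(\xi)\le\liminf_{\vz\to\xi}\,\inf_{t<T}v(\vz,t)\le\limsup_{\vz\to\xi}\,\sup_{t<T}v(\vz,t)\le\phi^+(\xi)\,.$$
If $|\sigma|<n$, this also holds for $T=\infty$.
\item[(iii)] If $v_0\in C^0(\overline{\Sp})$, the solution is unique. It is continuous on $\overline{\Sp}\times[0,\infty)$ and equals $v_0$ on $\partial\Sp$ for all time.
\end{itemize}
\end{theorem}

The second result answers the convergence question for bounded radial height, by a condition on $\Gamma$ which is necessary and sufficient.

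\begin{theorem}\label{thmB}
Let $|\sigma|<n$, and let $\Gamma$ be the asymptotic boundary of an entire radial graph with bounded continuous radial height. Among the entire radial graphs with $H=\sigma$ whose asymptotic boundary is contained in $\Gamma$ there are a lowest and a highest one. Denote their radial heights by $u^-$ and $u^+$.
\begin{itemize}
\item[(i)] If $u^-=u^+$, every solution with $\partial_\infty\Sigma_0=\Gamma$ converges to $u^+$ in $C^\infty_{\rm loc}(\Sp)$ as $t\to\infty$.
\item[(ii)] If $u^-\ne u^+$, there is a smooth $v_0$ with $\partial_\infty\Sigma_0=\Gamma$ such that every solution starting from it has both $u^-$ and $u^+$ as subsequential limits. This case occurs whenever $\Gamma$ has an interior point in $\R^n$.
\item[(iii)] We have $u^-=u^+$ in each of the following cases:
\begin{itemize}
\item[(a)] $\phi^-=\phi^+$; here the convergence is also uniform on $\overline{\Sp}$;
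\item[(b)] $n=2$ and $\Gamma$ is a Jordan curve;
\item[(c)] $\Gamma$ is a closed embedded $C^1$ hypersurface of $\R^n$.
\end{itemize}
\end{itemize}
\end{theorem}

The third result shows that uniqueness fails in the class of solutions of \cite{ALZ}. When $n=2$, discontinuity of $v_0$ at two boundary points is enough.

\begin{theorem}\label{thmC}
Let $n\ge2$ and $\sigma\in\R$. There is a bounded $v_0\in C^\infty(\Sp)$, tending to $0$ at every $\xi\in\partial\Sp$ with $\xi_1\ne0$, which is the initial value of two solutions $\underline v,\overline v\in C^{0+1,0+1/2}_{\rm loc}(\Sp\times[0,\infty))$ with $\underline v<\overline v$ on $\Sp\times(0,\infty)$.
\end{theorem}

\begin{remark}
Case (a) of Theorem \ref{thmB} is close to \cite[Section 9]{LX12}, and its limit is the hypersurface of \cite{GS00}. In cases (b) and (c), $\Gamma$ may contain radial segments and so meet its own dilates. The usual uniqueness proof by dilation then breaks down, and $v_0$ need not have boundary values. We give no convergence criterion for unbounded $v_0$, and we do not decide whether $u^-=u^+$ for every $\Gamma$ with empty interior. See Remark \ref{sharp} for $|\sigma|\ge n$.
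\end{remark}

\begin{remark}
The graph in Theorem \ref{thmC} carries a thin fin, which can either stay attached to infinity or come loose at once. The idea that a thin end can retreat from infinity is due to Ilmanen \cite[Example 7.3]{I92}, see also Bourni, Burns and Flook \cite{BBF}. The point here is that both evolutions can be entire graphs. We know of no earlier example of this kind.
\end{remark}

In Section \ref{prelim} we collect evolution equations and barriers. Section \ref{interior} contains a gradient estimate which does not involve the initial gradient, and the resulting compactness statement. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}.

\section{Preliminary}\label{prelim}

The labels $H$, $E$ and $S$ refer to the hyperbolic, Euclidean and round metrics. The operators $\nabla$ and $\Delta$ are those of $\Sigma_t$, and unlabelled inner products are hyperbolic. We write $h=x_{n+1}$, $d$ for the hyperbolic distance, $B_R(p)$ for the open geodesic ball, $\Hess$ for the Hessian of $\HH$, and $\tr$ for the trace over $T\Sigma_t$. A point $e^s\vz$ is \textit{below} $\Sigma_t$ if $s<v(\vz,t)$, and \textit{above} it if $s>v(\vz,t)$. We set
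$$N=n+|\sigma|\,,\qquad\LL=\frac{\partial}{\partial t}-\Delta\,,$$
where the time derivative follows the normal motion \eqref{MMCF0}.

If $v$ is a solution, so is $v+b$ for $b\in\R$, and $-v$ is a solution for $-\sigma$. The difference of two solutions satisfies a linear, locally uniformly parabolic equation without zeroth order term, so the strong maximum principle applies to it.

\begin{proposition}\label{evolution}
Along the MMCF, a smooth ambient function $f(x,t)$ and the support function $\Theta=\langle\vnu_H,\partial_s\rangle=(yw)^{-1}$ satisfy
\begin{align}
\LL f&=f_t-\tr\Hess f-\sigma\langle\nabla^Hf,\vnu_H\rangle\,,\label{Lf}\\
\LL\Theta&=\big(|A|^2+\Ric(\vnu_H,\vnu_H)\big)\Theta\,.\label{LTheta}
\end{align}
In $\HH$ we have $\Ric(\vnu_H,\vnu_H)=-n$. Equations \eqref{MMCF1} and \eqref{LTheta} remain valid for the metric $y^{-2}(\gamma+ds^2)$ when $y$ is any smooth positive function of $\vz$.
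\end{proposition}

\begin{proof}
Equation \eqref{Lf} follows from $\Delta f=\tr\Hess f+H\langle\nabla^Hf,\vnu_H\rangle$. For any $y$, a graph has $H=y^{n+1}\Div_S(y^{-n}\nabla^Sv/w)$ and normal speed $\Theta v_t$, which gives \eqref{MMCF1}. Since $\partial_s$ is a Killing field, $\frac{\partial}{\partial t}\Theta=-\langle\nabla H,\partial_s\rangle$ and
$$\Delta\Theta=-\langle\nabla H,\partial_s\rangle-\big(|A|^2+\Ric(\vnu_H,\vnu_H)\big)\Theta\,,$$
see \cite[Proposition 3.4]{ALZ} and \cite[Section 3]{OLS}.
\end{proof}

For $c\in\R^n\times\{0\}$ and $r>0$, let
$$U_r(c)=\{x\in\HH:|x-c|_E<r\}\,,\qquad\ell_{r,c}(x)=\frac{r^2-|x-c|_E^2}{2rh}\,.$$
The function $\ell=\ell_{r,c}$ is the hyperbolic sine of the signed distance to the totally geodesic hypersurface $\partial U_r(c)$. Hence
\begin{equation}\label{ell}
\Hess\ell=\ell\,\langle\cdot,\cdot\rangle\,,\qquad|\nabla^H\ell|^2=1+\ell^2\,.
\end{equation}
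With respect to the normal in the direction $-\nabla^H\ell$, all principal curvatures of $\{\ell=\lambda\}$ equal $\lambda/\sqrt{1+\lambda^2}$. Since $\ell_{1,0}=-y^{-1}\sinh s$, we obtain the explicit solutions
\begin{equation}\label{caps}
v=b-\sinh^{-1}(\lambda(t)y)\,,\qquad\lambda'=-n\lambda+\sigma\sqrt{1+\lambda^2}\,,\quad b\in\R\,.
\end{equation}
If $|\sigma|<n$, they are stationary for $\lambda=\lambda_\sigma:=\sigma/\sqrt{n^2-\sigma^2}$.

\begin{lemma}\label{balls}
Let $v$ be a solution.
\begin{itemize}
\item[(i)] If $B_R(p)\cap\Sigma_0=\emptyset$, then $\cosh d(p,x)\ge e^{-Nt}\cosh R$ for all $x\in\Sigma_t$.
\item[(ii)] Let $t>0$, $R=\cosh^{-1}(e^{Nt})$, and let $D$ be the ball of radius $R$ about $\vz$ in $(\Sp,y^{-2}\gamma)$. Then
$$|v(\vz,t)-v_0(\vz)|\le R+\operatorname{osc}_Dv_0\,.$$
\end{itemize}
For (ii) it suffices that $v$ be a solution over a neighborhood of $\overline D$.
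\end{lemma}

\begin{proof}
(i) The function $f=\cosh d(p,\cdot)$ satisfies $\Hess f=f\langle\cdot,\cdot\rangle$ and $|\nabla^Hf|\le f$. So $\LL(e^{Nt}f)\ge0$ by \eqref{Lf}. The claim follows from the maximum principle on the part of the flow in $\overline{B_R(p)}$, which is compact on bounded time intervals.

(ii) Let $b=R+\sup_Dv_0$ and $p=e^b\vz$. Both $s$ and the radial projection onto $(\Sp,y^{-2}\gamma)$ are $1$-Lipschitz, so $B_R(p)$ projects into $D$ and lies above $\Sigma_0$. By (i), $p\notin\Sigma_{t'}$ for $t'<t$. Hence $v(\vz,t)\le b$ by continuity in time. The lower bound is symmetric.
\end{proof}

The next lemma lets us use non-compact barriers without any assumption at infinity. Let $\lambda_*$ solve
$$\lambda_*'=Q(\lambda_*):=-n\lambda_*+|\sigma|\sqrt{1+\lambda_*^2}\,,\qquad\lambda_*(0)=0\,.$$
This function is non-decreasing on $[0,\infty)$. It vanishes if $\sigma=0$, is bounded by $|\lambda_\sigma|$ if $|\sigma|<n$, and tends to infinity if $|\sigma|\ge n$.

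\begin{lemma}\label{halfballs}
If $v$ is a solution and $U_r(c)\cap\Sigma_0=\emptyset$, then $\ell_{r,c}\le\lambda_*(t)$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
For $x\in\Sigma_t$, Lemma \ref{balls}(i) with $p=x$ gives $\cosh d(x,\Sigma_0)\le e^{Nt}$. Therefore $\ell_{r,c}\le e^{Nt}$ on $\Sigma_t$. Fix $r'<r$ and $T<\infty$, and put $\ell=\ell_{r',c}$. On the set $\{(x,t):x\in\Sigma_t,\ \ell(x)\ge0,\ t\le T\}$ we then have $2rh\ge(r^2-r'^2)e^{-NT}$. So this set is compact, and it contains no point with $t=0$.

By \eqref{Lf} and \eqref{ell}, $\LL\ell\le Q(\ell)$. At a positive maximum of $e^{-(N+1)t}(\ell-\lambda_*)$ we would have $\ell>0$ and
$$(N+1)(\ell-\lambda_*)\le Q(\ell)-Q(\lambda_*)\le N(\ell-\lambda_*)\,,$$
which is impossible. Now let $r'\uparrow r$.
\end{proof}

\section{Interior estimates}\label{interior}

\subsection{Estimates on the gradient}
The gradient estimate of \cite{ALZ} depends on the gradient of $v_0$. To remove this dependence we use Korevaar's exponential cut-off function \cite{K86}. See \cite{CM04} for a related estimate for the Euclidean MCF, and \cite{DLR} for stationary Killing graphs.

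\begin{theorem}\label{intgrad}
Let $\Omega'\Subset\Omega\Subset\Sp$ be open, and let $v$ be smooth on $\overline\Omega\times[0,T]$ and satisfy \eqref{MMCF1} and $|v|\le M$, where $M\ge1$. Then
\begin{itemize}
\item[(i)] $w\le C(n,\sigma,\Omega',\Omega,M,T,\tau)$ on $\Omega'\times[\tau,T]$, for each $\tau\in(0,T)$;
\item[(ii)] $w\le C(n,\sigma,\Omega',\Omega,M,T)\sup_\Omega w(\cdot,0)$ on $\Omega'\times[0,T]$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a smooth function $\chi(\vz,t)\in[0,1]$ which vanishes on $\partial\Omega\times[0,T]$ and equals $1$ on the set where the estimate is claimed. In case (i) we also require $\chi(\cdot,0)=0$. Let
$$\psi=\chi+\frac{s-M}{4M}\,,$$
so that $\chi-\frac12\le\psi\le\chi$ on $\Sigma_t$. By \eqref{Lf}, the quantities $\LL\psi$, $|\nabla^H\psi|$ and $|\partial_s|$ are at most a constant $C_0$ which depends only on the listed data. Put
$$K=64M^2C_0^3\,,\qquad\eta=e^{K\psi}-1\,,\qquad q=e^{-nt}\Theta^{-1}=e^{-nt}yw\,.$$
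By \eqref{LTheta}, $\LL q\le-2q^{-1}|\nabla q|^2$.

The maximum of $\eta q$ is positive, so it is not attained over $\partial\Omega$. Suppose it is attained at a positive time. At that point $q\nabla\eta=-\eta\nabla q$, and
$$0\le\LL(\eta q)=q\LL\eta+\eta\LL q-2\langle\nabla\eta,\nabla q\rangle\le q\LL\eta=qKe^{K\psi}\big(\LL\psi-K|\nabla\psi|^2\big)\,.$$
Thus $|\nabla\psi|^2\le C_0/K$. Splitting $\nabla^H\psi$ into tangential and normal parts gives
$$\frac1{4M}=\langle\nabla^H\psi,\partial_s\rangle\le C_0|\nabla\psi|+C_0\Theta\le\frac1{8M}+C_0\Theta\,.$$
Hence $\max\eta q\le8MC_0e^K$. A maximum at $t=0$ can occur only in case (ii), and then $\max\eta q\le e^K\sup_\Omega w(\cdot,0)$. Since $\eta\ge e^{K/2}-1$ where $\chi=1$, both estimates follow.
\end{proof}

\subsection{Higher order derivatives and compactness}
Where $w$ is bounded and $y$ is bounded below, \eqref{MMCF1} is a uniformly parabolic quasilinear equation with smooth coefficients. For such equations, bounds on $v$ and its gradient give interior bounds on all derivatives, by the H\"older gradient estimate and the Schauder estimates \cite[Chapters IV and VI]{LSU}. In particular, applying Theorem \ref{intgrad}(i) on time intervals of fixed length, we see that all derivatives of a bounded solution are bounded on $\Omega'\times[1,\infty)$ for each $\Omega'\Subset\Sp$.

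\begin{proposition}\label{compact}
Let $\Omega_k$ be increasing open sets with union $\Sp$. Let $v^k\in C^0(\Omega_k\times[0,\infty))$ be smooth and satisfy \eqref{MMCF1} for $t>0$. If $v^k(\cdot,0)\to v_0$ locally uniformly, then a subsequence converges in $C^\infty_{\rm loc}(\Sp\times(0,\infty))$ to a solution with initial value $v_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{balls}(ii), on each compact subset of $\Sp\times[0,\infty)$ the $v^k$ with $k$ large are uniformly bounded. The estimates above and the Arzel\`a--Ascoli theorem give a convergent subsequence. The inequality of Lemma \ref{balls}(ii) passes to the limit. Since $R\to0$ as $t\to0$, the limit attains $v_0$ locally uniformly.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

\begin{proof}[Proof of (i)]
We approximate by closed hypersurfaces, so that no boundary estimate and no restriction on $\sigma$ is needed. Let $y_k$ be a smooth positive function on the whole sphere $\mathbb{S}^n$ which equals $y$ on $\Omega_k=\{y>1/k\}$. Choose $v_0^k\in C^\infty(\mathbb{S}^n)$ converging to $v_0$ locally uniformly in $\Sp$.

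Equation \eqref{MMCF1} with $y_k$ in place of $y$ has a smooth short time solution $v^k$ on $\mathbb{S}^n$ with initial value $v_0^k$. The metric $y_k^{-2}(\gamma+ds^2)$ has bounded Ricci curvature. So the maximum principle, applied to \eqref{MMCF1} and \eqref{LTheta}, gives
$$|v^k|\le\max|v^k_0|+C_kt\,,\qquad\Theta\ge e^{-C_kt}\min\Theta(\cdot,0)\,.$$
Thus $v^k$ and its gradient are bounded on finite time intervals. So are all higher derivatives, and $v^k$ exists for all time. Proposition \ref{compact} now gives a solution $v$.

If $v_0$ is locally Lipschitz, we obtain $v_0^k$ by mollifying and cutting off, so that the gradients are locally bounded uniformly in $k$. Theorem \ref{intgrad}(ii) then bounds $\nabla^Sv$ on each $\Omega'\times[0,T]$ with $\Omega'\Subset\Sp$. Since $\cosh^{-1}(e^{Nt})=O(\sqrt t)$, Lemma \ref{balls}(ii) with initial time $t_1$ gives $|v(\vz,t_2)-v(\vz,t_1)|\le C\sqrt{t_2-t_1}$ there. Note that these bounds depend on $v_0$ only through its Lipschitz norm on a compact set determined by $\Omega'$ and $T$.
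\end{proof}

\begin{proof}[Proof of (ii)]
Let $b>\phi^+(\xi)$ be real and let $c=e^b\xi$. Some $U_r(c)$ is disjoint from $\Sigma_0$. As $\vz\to\xi$ we have $\ell_{r,c}(e^b\vz)\to\infty$. So for $\vz$ near $\xi$,
$$v_0(\vz)<b\quad\text{and}\quad\ell_{r,c}(e^b\vz)>\sup_{t<T}\lambda_*(t)\,,$$
where the supremum is finite if $T<\infty$ or $|\sigma|<n$. By Lemma \ref{halfballs}, $v(\vz,t)\ne b$ for all $t<T$, and hence $v(\vz,t)<b$. The lower bound is symmetric.
\end{proof}

The continuity statement in (iii) is immediate from (ii). Uniqueness is a consequence of the following comparison principle, which completes the proof of Theorem \ref{thmA}.

\begin{lemma}\label{comparison}
Let $v,\tilde v$ be solutions with $v_0\le\tilde v_0$. If at least one of $v_0,\tilde v_0$ belongs to $C^0(\overline{\Sp})$, then $v\le\tilde v$.
\end{lemma}

\begin{proof}
The hypotheses imply $\phi^+\le\tilde\phi^-$, and one of these functions is finite. Fix $\VE,T>0$. By (ii) and the compactness of $\partial\Sp$, we have $v-\tilde v<\VE$ near $\partial\Sp\times[0,T]$. So if $v-\tilde v-\VE(1+t)$ is positive somewhere in $\Sp\times[0,T]$, it has a maximum at a point of $\Sp\times(0,T]$. There $v_t-\tilde v_t\ge\VE$. But the gradients agree and the Hessians are ordered, so \eqref{MMCF1} gives $v_t\le\tilde v_t$, a contradiction.
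\end{proof}

\begin{remark}\label{sharp}
If $\sigma\ge n$ and $v_0\le b$, comparison with \eqref{caps} gives $v\le b-\sinh^{-1}(\lambda_*(t)y)\to-\infty$. The case $\sigma\le-n$ is symmetric. Thus no solution with bounded initial value converges when $|\sigma|\ge n$.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{secB}

In this section $|\sigma|<n$. By comparison with the stationary solutions in \eqref{caps}, a solution with bounded initial value is bounded on $\Sp\times[0,\infty)$.

\subsection{Continuous boundary values}
The stationary solution in the next proposition is that of \cite{GS00}. The proof recovers its existence.

\begin{proposition}\label{contconv}
For each $\phi\in C^0(\partial\Sp)$ there is exactly one stationary solution $u_\phi\in C^0(\overline{\Sp})$ with boundary values $\phi$. Every solution whose initial value is in $C^0(\overline{\Sp})$ and has boundary values $\phi$ converges uniformly to $u_\phi$. If $\phi\le\psi$, then $u_\phi\le u_\psi$.
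\end{proposition}

\begin{proof}
Let $v,\tilde v$ be two solutions with such initial values. By Lemma \ref{comparison}, $\max(v-\tilde v)(\cdot,t)$ is non-increasing. Let $m\ge0$ be its limit. The functions $v(\cdot,t)$ and $\tilde v(\cdot,t)$, $t\ge1$, are equicontinuous at interior points by Section \ref{interior}, and at boundary points by Theorem \ref{thmA}(ii) with $T=\infty$. So along some sequence $t_k\to\infty$ they converge uniformly to functions $V_0$ and $\tilde V_0$.

Let $V,\tilde V$ be the solutions with these initial values. By Lemma \ref{comparison}, $v(\cdot,t_k+t)\to V(\cdot,t)$ uniformly, and likewise for $\tilde v$. Hence $\max(V-\tilde V)(\cdot,t)=m$ for every $t$. If $m>0$, this maximum is interior, and the strong maximum principle gives $V-\tilde V\equiv m$. This contradicts the boundary values. So $m=0$, and by symmetry
\begin{equation}\label{merge}
\max|v-\tilde v|(\cdot,t)\to0\quad\text{as }t\to\infty\,.
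\end{equation}

Taking $\tilde v=v(\cdot,\cdot+\tau)$ in \eqref{merge} shows that $V(\cdot,\tau)=V_0$ for all $\tau$. So $u_\phi:=V_0$ is stationary. Taking $\tilde v=u_\phi$ gives convergence and uniqueness. If $\phi\le\psi$, the solution starting from $\min(u_\phi,u_\psi)$ stays below $u_\psi$ and converges to $u_\phi$.
\end{proof}

\subsection{The extremal solutions and part (i)}
Let $\Gamma$ be as in \eqref{Gamma}. The bounded functions $\phi^+$ and $\phi^-$ are upper and lower semicontinuous, respectively. So there are continuous functions $\psi_k^+>\phi^+$ and $\psi_k^-<\phi^-$ with $\psi_k^+\downarrow\phi^+$ and $\psi_k^-\uparrow\phi^-$ pointwise. Put
$$u_k^\pm=u_{\psi_k^\pm}\,,\qquad u^\pm=\lim_{k\to\infty}u_k^\pm\,.$$
The sequences are monotone and bounded, so they converge in $C^\infty_{\rm loc}$ by Section \ref{interior}, and $u^\pm$ are stationary. From $u_k^-\le u^-\le u^+\le u_k^+$ we get
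\begin{equation}\label{upm}
\phi^-(\xi)\le\liminf_{\vz\to\xi}u^-(\vz)\le\limsup_{\vz\to\xi}u^+(\vz)\le\phi^+(\xi)\,.
\end{equation}
Thus the graphs $\Sigma^\pm$ of $u^\pm$ have asymptotic boundary contained in $\Gamma$.

Let $v$ be any solution with $\partial_\infty\Sigma_0\subset\Gamma$. Then $v_0<u_k^+$ near $\partial\Sp$, so $\max(v_0,u_k^+)$ is in $C^0(\overline{\Sp})$ and has boundary values $\psi_k^+$. Lemma \ref{comparison} and Proposition \ref{contconv} give $\limsup_{t\to\infty}v\le u_k^+$. Arguing in the same way from below and letting $k\to\infty$, we find
$$u^-\le\liminf_{t\to\infty}v\le\limsup_{t\to\infty}v\le u^+\,.$$
Applied to stationary $v$, this shows that $u^-$ and $u^+$ are the lowest and the highest solution. If they agree, then $v$ converges pointwise, hence in $C^\infty_{\rm loc}$. This proves (i). Case (iii)(a) follows from Proposition \ref{contconv}, because $\phi^-=\phi^+$ means that $v_0$ and $u^\pm$ extend continuously with these boundary values.

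\subsection{Oscillating solutions and part (ii)}
We let the initial value alternate on widely separated annuli, a device familiar from heat equations, see e.g.\ \cite{PY}. Let $(u_k,\psi_k)$ be $(u_k^+,\psi_k^+)$ for even $k$ and $(u_k^-,\psi_k^-)$ for odd $k$. We construct $f_k\in C^\infty(\Sp)$ equal to $u_k$ near $\partial\Sp$, times $t_k\ge k$, and numbers $0<\VE_k\le\VE_{k-1}/2$. We start with $f_1=u_1$ and $\VE_0=1$.

Given $f_k$, use Proposition \ref{contconv} to choose $t_k$ so that the solution starting from $f_k$ is within $\frac1{2k}$ of $u_k$ at time $t_k$. Then choose $\VE_k$ so small that:
\begin{itemize}
\item[(1)] every solution whose initial value equals $f_k$ on $\{y\ge\VE_k\}$ satisfies $|v(\cdot,t_k)-u_k|\le1/k$ on $\{y\ge1/k\}$;
\item[(2)] $f_k=u_k$ on $\{y\le\VE_k\}$;
\item[(3)] $|u_k(\xi^k)-\psi_k(\xi)|\le1/k$ for all $\xi\in\partial\Sp$, where $\xi^k=((1-\VE_k^2)^{1/2}\xi,\VE_k)$.
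\end{itemize}
Condition (1) holds for all small $\VE_k$. Otherwise Proposition \ref{compact} would produce a second solution starting from $f_k$, contrary to Theorem \ref{thmA}(iii). Finally set $f_{k+1}=\chi f_k+(1-\chi)u_{k+1}$, where $\chi\in[0,1]$ is smooth, $\chi=1$ on $\{y\ge\VE_k\}$, and $\chi=0$ on $\{y\le\VE_k/2\}$.

The smooth function $v_0=\lim f_k$ equals $f_k$ on $\{y\ge\VE_k\}$. On $\{\VE_{k+1}\le y\le\VE_k\}$ it lies between $u_k$ and $u_{k+1}$. Hence $u_k^-\le v_0\le u_k^+$ on $\{y\le\VE_k\}$, which gives $\partial_\infty\Sigma_0\subset\Gamma$. By (3), $v_0(\xi^k)$ tends to $\phi^+(\xi)$ along even $k$ and to $\phi^-(\xi)$ along odd $k$. So $\partial_\infty\Sigma_0=\Gamma$. By (1), every solution starting from $v_0$ satisfies $v(\cdot,t_{2j})\to u^+$ and $v(\cdot,t_{2j+1})\to u^-$.

If $e^b\xi$ is an interior point of $\Gamma$, there are continuous functions $\psi\le\phi^+$ and $\tilde\psi\ge\phi^-$ with $\tilde\psi(\xi)<b<\psi(\xi)$. Then $u^-\le u_{\tilde\psi}<u_\psi\le u^+$ near $\xi$. This completes the proof of (ii).

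\subsection{Jordan curves}
We begin with a step common to (b) and (c). Suppose for contradiction that
$$\tau_0:=\sup(u^+-u^-)>0\,.$$
In both cases $\Gamma$ has empty interior, so the closed sets $\{\phi^-\le p\}\cap\{\phi^+\ge q\}$, with $p<q$ rational, are nowhere dense. By Baire's theorem $\phi^-(\xi)=\phi^+(\xi)$ for some $\xi$, and $u^+-u^-\to0$ there by \eqref{upm}. So $u^+-u^-$ is not constant, and the strong maximum principle gives
\begin{equation}\label{notattained}
u^+-u^-<\tau_0\quad\text{in }\Sp\,.
\end{equation}

Now assume (b), and parametrize $\partial\mathbb{S}^2_+$ by the angle $\theta$. By \eqref{notattained}, $\limsup(u^+-u^-)=\tau_0$ at some boundary point, say $\theta=0$. Put $s_\pm=\phi^\pm(0)$. Then $s_-<s_+$ by \eqref{upm}. Removing from $\Gamma$ the radial segment at $\theta=0$ leaves an open arc, whose ends tend to the two endpoints of the segment. The angle maps this arc continuously onto $(0,2\pi)$ with connected fibers, so it is monotone along the arc. After a reflection, both $\phi^+$ and $\phi^-$ therefore tend to $s_-$ as $\theta\uparrow0$ and to $s_+$ as $\theta\downarrow0$.

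Choose a small $\rho>0$ such that both functions are within $\tau_0/4$ of $s_-$ on $[-2\rho,0)$, and within $\tau_0/4$ of $s_+$ on $(0,2\rho]$. Considering $\theta<0$ and $\theta\ge0$ separately, we obtain
\begin{equation}\label{rotate}
\phi^+(\theta)-\phi^-(\theta+\VE)\le\tau_0/2\qquad\text{for }|\theta|\le\rho,\ 0<\VE<\rho\,.
\end{equation}
Let $\mathcal R_\VE$ be the rotation by $\VE$ about the vertical axis. Then $u^-\circ\mathcal R_\VE$ is a stationary solution. Consider $f_\VE=u^+-u^-\circ\mathcal R_\VE$ on the spherical half-disk $W\subset\mathbb{S}^2_+$ of radius $\rho$ centered at $\theta=0$.

On $\partial W\cap\partial\mathbb{S}^2_+$ we have $\limsup f_\VE\le\tau_0/2$, by \eqref{upm} and \eqref{rotate}. At the two corners of $W$ we have $\phi^+-\phi^-\le\tau_0/2$. So $f_\VE\le3\tau_0/4$ in fixed neighborhoods of the corners, for all small $\VE$. On the remaining compact part of $\partial W\cap\mathbb{S}^2_+$, $f_\VE$ converges uniformly to $u^+-u^-<\tau_0$. Hence there is $\tau_1<\tau_0$ such that $\limsup f_\VE\le\tau_1$ on $\partial W$ for all small $\VE$. The maximum principle gives $f_\VE\le\tau_1$ in $W$. Letting $\VE\to0$ contradicts the choice of the point $\theta=0$. This proves (b).

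\subsection{Boundaries of class $C^1$}
Assume (c). We may take $n\ge2$, since for $n=1$ this is case (a). The following lemma is in the spirit of the boundary regularity theory of \cite{HL87} and \cite{T96}.

\begin{lemma}\label{blowup}
Let $x_k\in\Sigma^+\cup\Sigma^-$ with $h(x_k)\to0$. After passing to a subsequence, there are isometries $I_k$ such that $I_k(x_k)$ converges in $\HH$, and $I_k(\Sigma^+)$ and $I_k(\Sigma^-)$ converge locally smoothly, with multiplicity one, to the same hypersurface $\Pi$. All principal curvatures of $\Pi$ equal $\sigma/n$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is connected, and $\R^n\setminus\Gamma$ has the two components $\Omega_-=\{s<\phi^-\}\cup\{0\}$ and $\Omega_+=\{s>\phi^+\}$. By the Jordan--Brouwer theorem, $\Gamma$ is the boundary of each. We use the barriers of \cite[Lemma 3.1]{GS00}: if $r<\operatorname{dist}_E(c,\Gamma)$, then
\begin{equation}\label{GSbarrier}
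\begin{aligned}
&\{\ell_{r,c}\ge\lambda_\sigma\}\text{ lies below }\Sigma^\pm&&\text{if }c\in\Omega_-\,,\\
&\{\ell_{r,c}\ge-\lambda_\sigma\}\text{ lies above }\Sigma^\pm&&\text{if }c\in\Omega_+\,.
\end{aligned}
\end{equation}
Indeed, this holds for small $r$ by \eqref{upm}. As $r$ grows, a first contact cannot occur at infinity. At an interior first contact, both hypersurfaces have mean curvature $\sigma$ for the same normal. They would then coincide, which their asymptotic boundaries forbid.

Applying \eqref{GSbarrier} with $c$ the vertical projection of $x_k$, we find $c_k\in\Gamma$ with $|x_k-c_k|_E\le Ch(x_k)$. Let $I_k(x)=(x-c_k)/h(x_k)$. Along a subsequence, $I_k(x_k)$ converges. Since $\Gamma$ is $C^1$, we may also assume that $I_k(\Omega_\pm)$ converge to half-spaces $\{\pm\langle x,\vn\rangle_E>0\}$ of $\R^n$. For $c=\pm(r+\VE)\vn$, we have $\ell_{r,c}\to(\pm\langle x,\vn\rangle_E-\VE)/h$ as $r\to\infty$. Put
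$$\Pi=\{x\in\HH:\langle x,\vn\rangle_E+\lambda_\sigma h=0\}\,.$$
Let $\Sigma$ be either of $\Sigma^\pm$, and let $E_k$ be the image under $I_k$ of the region below $\Sigma$. By \eqref{GSbarrier}, each compact set on the negative side of $\Pi$ is eventually contained in $E_k$, and each compact set on the positive side is eventually disjoint from $\overline{E_k}$. So $I_k(\Sigma)\to\Pi$ locally in the Hausdorff sense.

The hypersurfaces $I_k(e^\tau\Sigma)$, $\tau\in\R$, foliate $\HH$. Since $H=hH^E+n\vnu_E^{n+1}$, their Euclidean unit normal field satisfies $|\Div_E\vnu_E|=|H^E|\le2n/h$. Let $\mathcal B\Subset\HH$ be a Euclidean ball centered on $\Pi$. Apply the divergence theorem to $\vnu_E$ on the part of $E_k\cap\mathcal B$ within Euclidean distance $\VE$ of $\Pi$. For large $k$ this gives the Euclidean area bound
$$|I_k(\Sigma)\cap\mathcal B|\le|\Pi\cap\mathcal B|+C\VE\,.$$
We now use Allard's theorem \cite[Theorem 24.2]{S83}: if a hypersurface passes through the center of a ball of radius $\rho$, has no boundary in it, has area ratio close enough to $1$ and has $\rho|H^E|$ small enough, then in a concentric ball of comparable radius it is a single graph with a uniform $C^{1,\alpha}$ bound. Schauder estimates for the equation $H=\sigma$ then give smooth convergence.
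\end{proof}

We finish with a sliding argument, cf.\ \cite{BN}. Suppose again that $\tau_0>0$. For $0<\tau<\tau_0$, let $d_\tau$ be the distance to the closed set $\{s\le u^-+\tau\}$, whose boundary is $e^\tau\Sigma^-$. On $\Sigma^+$ we have $d_\tau\le d(\cdot,\Sigma^-)$, and the right side tends to $0$ as $h\to0$ by Lemma \ref{blowup}. So $d_\tau|_{\Sigma^+}$ attains a positive maximum $\delta_\tau$ at some point $x_\tau$. At the radial projection of $x_\tau$ we have $u^+-u^->\tau$. By \eqref{notattained}, $h(x_\tau)\to0$ as $\tau\uparrow\tau_0$, and therefore $\delta_\tau\to0$.

Let $p_\tau\in e^\tau\Sigma^-$ be nearest to $x_\tau$, and apply Lemma \ref{blowup} at the points $e^{-\tau}p_\tau$ along a sequence $\tau\uparrow\tau_0$. For a late member of the resulting subsequence, the principal curvatures $\kappa_i$ of $e^\tau\Sigma^-$ at $p_\tau$ lie in $(-1,1)$, and $x_\tau$ lies in a tubular neighborhood where $d_\tau$ is smooth. At $x_\tau$, the hypersurface $\Sigma^+$ touches $\{d_\tau=\delta_\tau\}$ from the side $\{d_\tau\le\delta_\tau\}$. Its outward normal there is $+\nabla^Hd_\tau$, because $\partial_sd_\tau\ge0$ and $\Theta>0$. Comparing mean curvatures gives
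$$\sigma\le\sum_{i=1}^n\frac{\kappa_i-\tanh\delta_\tau}{1-\kappa_i\tanh\delta_\tau}<\sum_{i=1}^n\kappa_i=\sigma\,.$$
This contradiction proves (c), and Theorem \ref{thmB} follows.\qed

\section{Proof of Theorem \ref{thmC}}\label{secC}

Replacing $v$ by $-v$, we may assume $\sigma=-\mu\le0$. Let
$$a=1\quad\text{if }\sigma=0\,,\qquad a=20N\quad\text{if }\sigma\ne0\,.$$
Fix a smooth $\beta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Define
$$v_0(\vz)=2\beta\big(z_1/y^{a+1}\big)\,.$$
Let $\chi_k\in C_c^\infty(\Sp)$ take values in $[0,1]$ and equal $1$ on $\{y\ge1/k\}$. Let $\underline v^k$ and $\overline v^k$ be the solutions with initial values
$$\chi_kv_0\qquad\text{and}\qquad\chi_kv_0+2(1-\chi_k)\,.$$
By Theorem \ref{thmA}(iii) they are continuous up to $\partial\Sp$, with boundary values $0$ and $2$, respectively.

We work near the point $c=(0,2,0,\dots,0)$, which lies at infinity because $n\ge2$. Write $U_r=U_r(c)$, and note that $1<|x|_E<3<e^2$ on $U_1$. Let $P=\{x_1=0\}$ and $\zeta=x_1/h$. Then $\zeta$ is the hyperbolic sine of the signed distance to $P$, so it satisfies \eqref{ell}. Constants in this section depend only on $n$ and $\sigma$ unless stated otherwise.

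\subsection{The fin can retreat}

\begin{lemma}\label{retreat}
There is $T>0$ such that for each $t\in(0,T]$ some half-ball $U_{r(t)}$, independent of $k$, lies above the graph of $\underline v^k(\cdot,t)$.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be this graph. At a point of $\Sigma_0$ with $|x|_E>1$ we have $|z_1|\le y^{a+1}$. Hence
\begin{equation}\label{thin0}
|\zeta|\le h^a\quad\text{on }\Sigma_0\cap U_1\,.
\end{equation}
Put $\delta=e^{-3}$ and $C_1=2e^{3a}$. We first show that the fin stays thin:
\begin{equation}\label{thin}
|\zeta|\le C_1h^a+\frac{at}5\quad\text{on }\Sigma_t\cap U_\delta\,,\quad t\le\frac1{2N}\,.
\end{equation}

Let $x\in\Sigma_t\cap U_\delta$. Suppose first that $\sigma=0$ and, say, $x_1>0$. Put $c'=(\frac14,x_2,\dots,x_n,0)$. The half-ball $U_{1/4}(c')$ is contained in $U_1\cap\{\zeta>2h\}$, so it misses $\Sigma_0$. By Lemma \ref{halfballs} it does not contain $x$. Thus $x_1(\frac12-x_1)\le h^2$, and so $\zeta\le4h$.

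If $\sigma\ne0$, choose $p$ with $d(p,x)=1$ and $d(p,P)=d(x,P)+1$. Lemma \ref{balls}(i) gives $\cosh d(p,\Sigma_0)\le e^{Nt}\cosh1$. Since $\tanh1>\frac12$, this implies $d(p,\Sigma_0)\le1+2Nt\le2$. A point of $\Sigma_0$ nearest to $p$ is therefore within distance $3$ of $x$. It lies in $U_1$ and has height at most $e^3h(x)$. By \eqref{thin0} and the triangle inequality,
$$d(x,P)\le2Nt+(e^3h)^a\le2\,.$$
As $\sinh r\le2r$ on $[0,2]$ and $4N=a/5$, we obtain \eqref{thin}.

Now let $\ell=\ell_{\delta,c}\le1/h$, and fix $L\ge1$ with $C_1L^{-a}\le a/20$. For $T\le\min\{\frac1{2N},\frac2{3a}\}$ consider
$$\mathcal D=\{(x,t):x\in\Sigma_t,\ 0<t\le T,\ t^{1/a}\ell(x)\ge L\}\,.$$
Since $\underline v^k$ vanishes on $\partial\Sp$, the height $h$ has a positive lower bound, depending on $k$, on $\Sigma_t\cap U_\delta$ for $t\le T$. So $\mathcal D$ is compact and stays away from $t=0$. On $\mathcal D$ we have $\ell\ge1$ and $h^a\le tL^{-a}$, and \eqref{thin} gives
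\begin{equation}\label{thinD}
|\zeta|\le\frac{at}4\le\frac16\,.
\end{equation}

Suppose that $t^{1/a}\ell\ge2L$ somewhere in $\mathcal D$, and consider
$$F=\log(t^{1/a}\ell)+\frac{4\zeta^2}{at}\,.$$
The last term lies in $[0,\frac16]$, and $\frac16<\log2$. So $F$ attains its maximum over $\mathcal D$ at a point where $t^{1/a}\ell>L$. There $\LL F\ge0$ and $\nabla F=0$. The latter and \eqref{thinD} give $|\nabla\log\ell|\le2|\nabla\zeta|$.

The ambient vectors $\nabla^H\zeta$ and $\nabla^H\log\ell$ have length at least $1$, and a direct computation shows that their inner product is $\zeta$. Some combination $b_1\nabla^H\zeta+b_2\nabla^H\log\ell$ with $b_1^2+b_2^2=1$ is tangent to $\Sigma_t$. Consequently
$$\frac56\le1-|\zeta|\le|b_1\nabla\zeta+b_2\nabla\log\ell|^2\le|\nabla\zeta|^2+|\nabla\log\ell|^2\le5|\nabla\zeta|^2\,.$$
By \eqref{Lf} and \eqref{ell}, $\LL\log\ell$ and $\LL\zeta$ are bounded on $\mathcal D$ independently of $k$. Therefore
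$$0\le\LL F=\frac1{at}+\LL\log\ell-\frac{4\zeta^2}{at^2}+\frac{8\zeta\LL\zeta}{at}-\frac{8|\nabla\zeta|^2}{at}\le C-\frac1{3at}\,.$$
This is impossible once $T<1/(3aC)$.

Thus the connected set $\{\ell\ge2Lt^{-1/a}\}$ misses $\Sigma_t$. Its points close to $c$ are above $\Sigma_t$, so all its points are. It contains a half-ball centered at $c$, and the lemma follows.
\end{proof}

\subsection{The fin can persist}

\begin{lemma}\label{persist}
There is $T>0$ such that $P\cap U_{1/16}$ lies below the graph of $\overline v^k(\cdot,t)$ for all $t\in[0,T]$ and all $k$.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ now denote this graph. We build an inner barrier of hyperbolic half-width about $\omega$, where
$$\omega=\VE h^a+\mu t\,,\qquad\VE=\tfrac12\,3^{-a}\,.$$
For positive constants $K$ and $\Lambda$ to be chosen, put
$$b=\frac14-\sum_{i=2}^{n+1}(x_i-c_i)^2-Kt^{1/a}\,,\qquad Z=\frac\zeta\omega\,,\qquad Y=\frac b{h\omega}\,,$$
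$$G=Z^2+e^{-Y}+\Lambda t\,.$$
We take $T$ so small that $\mu T\le\frac12$, $\Lambda T\le\frac12$ and $KT^{1/a}\le\frac18$, and consider only $t\le T$. Where $G\le1$ we have $Y\ge0$ and $|Z|\le1$. Hence $h\le\frac12$, $\omega\le1$ and $x\in U_1$ there. At $t=0$ such points satisfy $|z_1|\le\frac12y^{a+1}$, so they lie below $\Sigma_0$.

Any $(x,t)$ with $G<1$ can be joined to time $0$ within $\{G<1\}$: first move $x_1$ to $0$, and then decrease $t$. Neither step increases $G$. So the set $\{G<1\}$ lies below the flow for as long as it does not meet it. On $P\cap U_{1/16}$ we have $Z=0$ and $Y\ge1$, and hence $G<1$. It therefore suffices to show that $G>1$ on $\Sigma_t$ for all $t\le T$.

Suppose not. Since $\overline v^k=2$ on $\partial\Sp$, the sets $\Sigma_t\cap U_1$, $t\le T$, lie in a compact subset of $\HH$. So there are a first time $t>0$ and a point of $\Sigma_t$ at which
\begin{equation}\label{contact}
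G=1\,,\qquad\nabla G=0\,,\qquad\LL G\le0\,.
\end{equation}
As $\{G<1\}$ is below $\Sigma_t$, we have $\nabla^HG=|\nabla^HG|\vnu_H$ at this point. By \eqref{Lf},
$$\LL G=G_t+\mu|\nabla^HG|-\tr\Hess G\,.$$

We estimate the first two terms. Since $Y$ does not depend on $x_1$,
$$|\nabla^HG|\ge h\Big|\frac{\partial G}{\partial x_1}\Big|=\frac{2|Z|}\omega\ge\frac{2Z^2}\omega\,,\qquad\text{while}\qquad(Z^2)_t=-\frac{2\mu Z^2}\omega\,.$$
If $\sigma\ne0$, then $\omega\ge(\VE h^a)^{1/a}(\mu t)^{1-1/a}$. If $\sigma=0$, then $a=1$ and $\omega=\VE h$. In both cases there is $c_0>0$ such that
$$-Y_t=\frac{Kt^{1/a-1}}{ah\omega}+\frac{\mu Y}\omega\ge\frac{c_0K}{\omega^2}\,.$$
Therefore
\begin{equation}\label{good}
G_t+\mu|\nabla^HG|\ge\Lambda+c_0Ke^{-Y}\omega^{-2}\,.
\end{equation}

We next estimate the Hessian, with constants independent of $K$ and $\Lambda$. Each of $f=\omega$, $\omega^{-1}$ and $(h\omega)^{-1}$ satisfies $|\nabla^Hf|+|\Hess f|\le Cf$. Also $|\nabla^Hb|+|\Hess b|\le Ch$ on $U_1$. The product rule, \eqref{ell} and the identity $\nabla\zeta=\omega\nabla Z+Z\nabla\omega$ give
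$$|\nabla^HY|+|\Hess Y|\le C(\omega^{-1}+Y)\,,\qquad|\nabla^HZ|\le C\omega^{-1}\,,$$
$$|\tr\Hess Z|\le C(1+|\nabla Z|)\,.$$
Since $Y^2e^{-Y}$ is bounded for $Y\ge0$, it follows that
$$\tr\Hess G\le3|\nabla Z|^2+C\big(1+e^{-Y}\omega^{-2}\big)\,.$$

At the contact point $Z^2+e^{-Y}=1-\Lambda t\ge\frac12$. If $e^{-Y}\ge\frac14$, then $|\nabla Z|^2\le Ce^{-Y}\omega^{-2}$. Otherwise $|Z|\ge\frac12$, and $\nabla G=0$ reads $2Z\nabla Z=e^{-Y}\nabla Y$. So in this case $|\nabla Z|^2\le e^{-2Y}|\nabla Y|^2\le C(1+e^{-Y}\omega^{-2})$. In either case
\begin{equation}\label{bad}
\tr\Hess G\le C_2\big(1+e^{-Y}\omega^{-2}\big)\,,\qquad C_2=C_2(n,\sigma)\,.
\end{equation}
Choose $\Lambda=C_2+1$ and $K=C_2/c_0$. Then \eqref{good} and \eqref{bad} give $\LL G\ge1$, contradicting \eqref{contact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On any compact set, the initial values of $\underline v^k$ and $\overline v^k$ equal $v_0$ for large $k$. By Proposition \ref{compact}, along a subsequence these solutions converge to solutions $\underline v$ and $\overline v$ with initial value $v_0$. The local bounds from the proof of Theorem \ref{thmA}(i) are uniform in $k$, so both limits are in $C^{0+1,0+1/2}_{\rm loc}$. Lemma \ref{comparison} gives $\underline v^k\le\overline v^k$, and hence $\underline v\le\overline v$.

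For each small $t>0$, the set $P\cap U_{r(t)}\cap U_{1/16}$ contains a radial segment $\{e^s\vz:s_1\le s\le s_2\}$ with $s_1<s_2$. By Lemmas \ref{retreat} and \ref{persist},
$$\underline v(\vz,t)\le s_1<s_2\le\overline v(\vz,t)\,.$$
If $\underline v$ and $\overline v$ agreed at some point at a time $t_0>0$, the strong maximum principle would force them to agree for all $t\le t_0$. Hence $\underline v<\overline v$ on $\Sp\times(0,\infty)$.
\end{proof}

\end{document}
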